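# Algebraic integrability of elliptic Macdonald–Ruijsenaars operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ring of difference operators commuting with the elliptic Macdonald–Ruijsenaars operators of a reduced root system. We compute its rank and show that the system is algebraically integrable if and only if the couplings are integral. In that case the ring is a free module over the Macdonald–Ruijsenaars operators, with an explicit basis, and its spectrum parametrizes Bloch eigenfunctions. In type $A$ its trigonometric limit contains the ring constructed by Etingof and Styrkas.

## 1. Introduction.

Let $R\subset\mathfrak h^*$ be a reduced irreducible root system of rank $r$, with Weyl group $W$, coweight lattice $P\subset\mathfrak h$ and fundamental coweights $\omega_1,\dots,\omega_r$. Let $\theta$ be the odd Jacobi theta function, with zero set $\Gamma=\mathbb Z+\tau\mathbb Z$. Let $K$ be the field of meromorphic functions on $X=\mathfrak h/(P+\tau P)$. Fix a step $\hbar\notin\mathbb Q+\mathbb Q\tau$ and $W$-invariant couplings $m_\alpha\in\mathbb C$. For $\nu\in P$ put $T_\nu f(x)=f(x+\hbar\nu)$ and
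$$A_\nu(x)=\prod_{\alpha\in R,\ \alpha(\nu)>0}\ \prod_{j=0}^{\alpha(\nu)-1}\frac{\theta(\alpha(x)+j\hbar-m_\alpha)}{\theta(\alpha(x)+j\hbar)}.\tag{1-1}$$
The algebra of elliptic difference operators is $\mathfrak D=\bigoplus_\nu KA_\nu T_\nu$. It consists of the finite sums $\sum c_\nu T_\nu$ such that, for $\lambda\in P$,
$$c_\nu(x+\lambda)=c_\nu(x),\qquad c_\nu(x+\tau\lambda)=e^{2\pi\mathrm i\sum_{\alpha>0}m_\alpha\alpha(\nu)\alpha(\lambda)}c_\nu(x).\tag{1-2}$$

Put $\rho_m=\frac12\sum_{\alpha>0}m_\alpha\alpha$. We assume that $\rho_m(\alpha^\vee)\notin\Gamma$ for all roots, since the following construction requires it. Its details are recalled in Section 2.

**Proposition 1.1** [KH, Ko]. *There are commuting $W$-invariant operators*
$$H_i=\sum_{\nu\in W\omega_i}A_\nu T_\nu+\text{lower terms},\qquad i=1,\dots,r,$$
*where the lower terms involve only orbits $W\lambda$ with $\lambda<\omega_i$ dominant.*

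Let $\mathcal A=\mathbb C[H_1,\dots,H_r]$, and let $Z$ be the centralizer of $\mathcal A$ in $\mathfrak D$. The joint eigenvalue problem for $\mathcal A$ has order $|W|$ (Lemma 2.3). The system is called *algebraically integrable* if $Z$ has rank $|W|$ over $\mathcal A$.

Call a root *integral* if $m_\alpha\in\hbar\mathbb Z+\Gamma$. Let $W_m\subset W$ be the normal subgroup generated by the reflections in non-integral roots. Our first result is the following.

**Theorem 1.2.** *The ring $Z$ is a commutative domain, finite over $\mathcal A$, and $Z^W=\mathcal A$. The kernel of the action of $W$ on $Z$ is $W_m$, and the rank of $Z$ over $\mathcal A$ is $[W:W_m]$. In particular, the system is algebraically integrable if and only if all roots are integral, and $Z=\mathcal A$ if no root is integral.*

When all roots are integral we can describe $Z$ completely. After a conjugation (Lemma 2.2) we have $m_\alpha=k_\alpha\hbar$ with $k_\alpha\in\mathbb Z_{\ge0}$. With $\alpha_i$ the simple roots, put
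$$\delta(x)=\prod_{\alpha>0}\prod_{j=1}^{k_\alpha}\theta(\alpha(x)-j\hbar),\qquad x_0=-\hbar\sum_ik_{\alpha_i}\omega_i,\qquad \nu_w=w\sum_{i:\,w\alpha_i<0}\omega_i.$$
The $H_i$ are invertible as formal series, and we write $H^\kappa=\prod H_i^{\alpha_i(\kappa)}$ for $\kappa\in P$. There is a unique expansion $T_\nu=\sum_\kappa f_{\nu\kappa}(x)H^\kappa$ (Section 3). Freeze its coefficients at $x_0$:
$$D_\nu=\sum_\kappa f_{\nu\kappa}(x_0)H^\kappa .$$

**Theorem 1.3.** *Let $m_\alpha=k_\alpha\hbar$ with $k_\alpha\in\mathbb Z_{\ge0}$.*

1. *Each $D_\nu$ is well defined, is a finite difference operator, and belongs to $Z$.*
2. *$Z$ is a free $\mathcal A$-module, hence is Cohen–Macaulay. If $\mu\in P$ and $|\alpha(\mu)|$ is large for all roots $\alpha$, then the $D_{\mu+\nu_w}$, $w\in W$, form a basis.*
3. *For every homomorphism $\chi:Z\to\mathbb C$ there is an entire function $\psi$ such that $z\psi=\chi(z)\psi$ for $z\in Z$, $\psi(x_0)=1$, and $\psi/\delta$ has constant multipliers under $P+\tau P$. One has $\chi(D_\nu)=\psi(x_0+\hbar\nu)$. Any meromorphic solution of the same equations is $\psi$ times an $\hbar P$-periodic function.*

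For $R=A_{N-1}$ the $H_l$ are the Ruijsenaars operators [Ru]
$$H_l=\sum_{|I|=l}\ \prod_{i\in I,\,j\notin I}\frac{\theta(x_i-x_j-m)}{\theta(x_i-x_j)}\prod_{i\in I}T_i .$$
For $m=-(k+1)\hbar$, $q=e^{\pi\mathrm i\hbar}$ and $\tau\to\mathrm i\infty$ they become the Macdonald operators with $t=q^{k+1}$. Etingof and Styrkas [ES, Theorem 1.3] extended these to a commutative ring $\xi(R_k)$, where $R_k$ is a ring of quasi-invariant trigonometric polynomials. The next statement shows that this whole ring (for $\mathfrak{sl}_N$) survives the elliptic deformation.

**Corollary 1.4.** *Let $m_\alpha\in\hbar\mathbb Z$ and $\hbar\notin\mathbb Q$. Every difference operator with trigonometric coefficients that commutes with the limits of the $H_i$ as $\tau\to\mathrm i\infty$ is a limit of elements of $Z$.*

The trigonometric result of [ES] was extended to all root systems by Chalykh [C1]. Freeness of quasi-invariants was proved in [EG], and for generic $q$ in [BEF]. The elliptic difference operator of rank one was treated by Krichever and Zabrodin [KZ] and by Felder and Varchenko [FV]. The latter paper contains the $A_1$ case of Theorem 1.3 in essence, including the formula for $\chi(D_\nu)$. Bethe eigenfunctions were constructed in type $A$ in [Bi] and in type $BC_1$ in [C2].

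For elliptic *differential* operators, algebraic integrability was proved in [BEG] for type $A$ and in [CEO] for all root systems. The authors of [CEO] also found Bloch solutions for two difference systems of rank two, and raised the question of a general difference version. Theorems 1.2 and 1.3 answer it for the operators above. To our knowledge they are new for $r\ge2$.

We borrow several ideas. Invariance of quasi-invariants under Macdonald operators comes from [C1], and our proof of it uses a group-valued version, as in [BC]. The passage from trivial local monodromy to Bloch solutions follows the strategy of [CEO], with homogeneous vector bundles in place of differential Galois theory. The use of non-vanishing of eigenfunctions at a special point is suggested by [EG]. The weights $\nu_w$ are Steinberg's [St].

We do not treat the matrix operators of [ES] with $\dim U[0]>1$, nor non-reduced or twisted root systems. When integral and non-integral roots both occur, we find the rank of $Z$ but do not prove freeness.

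Section 2 contains the local properties of the $H_i$. Section 3 gives the upper bound for the rank of $Z$, and Section 4 the lower bound. In Section 5 we construct Bloch functions, and in Section 6 we prove Theorem 1.3 and Corollary 1.4. The Appendix contains an example.

## 2. Elliptic Macdonald operators.

**Notation.** Let $P_+$ be the set of dominant coweights, $\nu_+$ the dominant conjugate of $\nu$, and $|\nu|$ an invariant norm. We write $\nu\le\nu'$ if $\nu'-\nu$ is a sum of positive coroots. Comparing norms gives:

(2-1) If $\nu_+\le\omega_i$ and $\nu\ne\omega_i$, then $\nu\le\omega_i-\alpha_i^\vee$. Moreover, $\omega_i-\nu$ is proportional to $\alpha_i^\vee$ only for $\nu=s_i\omega_i$.

Let $E=\mathbb C/\Gamma$. The simple roots identify $X$ with $E^r$, so $\hbar P$ is Zariski dense in $X$. Thus a proper closed $\hbar P$-invariant subset of $X$ is empty, and $\hbar P$-invariant elements of $K$ are constant. Since $\alpha(P)=\mathbb Z$, the fibres of each root $\alpha:X\to E$ are irreducible.

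**The construction.** The extended affine Weyl group $\{T_\nu w\}$ acts on functions. Its simple roots are $a_i=\alpha_i$ and $a_0=\hbar-\varphi$, where $\varphi$ is the highest root. Denote their reflections by $s_i$ and their couplings by $m_i$. Put
$$\sigma_t(z)=\frac{\theta(z-t)\theta'(0)}{\theta(z)\theta(-t)} .$$
This function has residue $1$ at $z=0$ and is $1$-periodic in $z$ and $t$. Also $\sigma_t(z+\tau)=e^{2\pi\mathrm it}\sigma_t(z)$ and $\sigma_{t+\tau}(z)=e^{2\pi\mathrm iz}\sigma_t(z)$.

Take a reduced decomposition $T_{\omega_i}=s_{i_1}\cdots s_{i_n}\varpi$, with $\varpi$ of length zero. Define affine functions $\eta_j$ and numbers $t_j$ by $\eta_0=-\rho_m$ and $\eta_j=s_{i_j}\eta_{j-1}=\eta_{j-1}-t_ja_{i_j}$. Each $t_j$ has the form $\rho_m(\alpha^\vee)$. Set
$$Y_i=\prod_{j=1}^n\Big(\sigma_{m_{i_j}}(a_{i_j})s_{i_j}-\sigma_{t_j}(a_{i_j})\Big)\varpi,\qquad \operatorname{pr}\Big(\sum c_{\nu,w}T_\nu w\Big)=\sum c_{\nu,w}T_\nu.\tag{2-2}$$
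The theorem of Komori and Hikami states that the operators $\operatorname{pr}(Y_i)$ are $W$-invariant and commute ([KH]; see also [Ko, §§3, 5] and [C3]).

A subword $T_\nu w$ of $T_{\omega_i}$ has $\nu_+\le\omega_i$, and $T_{\omega_i}$ is the shortest element of $T_{\omega_i}W$. Hence a constant multiple $H_i$ of $\operatorname{pr}(Y_i)$ has the form given in Proposition 1.1. Its poles lie on the hyperplanes $\alpha(x)\in\hbar\mathbb Z+\Gamma$.

**Lemma 2.1.** *The $H_i$ belong to $\mathfrak D$. Adding elements of $\Gamma$ to the couplings conjugates $\mathfrak D$ and $\mathcal A$ by a $W$-invariant Gaussian.*

*Proof.* Put $\mathcal G=\frac1{2\hbar}\sum_{\alpha>0}m_\alpha\alpha(x)^2$ and $F=\rho_m-\mathcal G$. Then $F-gF=\sum m_aa$, summed over the affine roots $a>0$ with $g^{-1}a<0$. Indeed, both sides are cocycles, and they agree on $W$ and on dominant translations. In particular $F-s_iF=m_ia_i$ and $\varpi F=F$.

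Each term in the expansion of $Y_i$ has the form $\pm\prod_j\sigma_{u_j}(z_j)\,T_\nu w$. Let $g_j$ be the product of the reflections chosen from the first $j$ factors. For either choice in the $j$-th factor,
$$u_jz_j=g_{j-1}(F+\eta_{j-1})-g_j(F+\eta_j).$$
Since $F+\eta_0=-\mathcal G$ is $W$-invariant, summation gives
$$\sum u_jz_j=\mathcal G(x+\hbar\nu)-\mathcal G(x)-\hbar\rho_m(\omega_i).$$
The $u_j$ are integral linear combinations of the couplings. Both claims now follow from the quasi-periodicity of $\sigma$. ∎

**Local lattices.** For an irreducible hypersurface $\Pi\subset\mathfrak h$, let $\mathcal O_\Pi$ be the ring of meromorphic functions with no pole along $\Pi$. Suppose that $m_\alpha=k_\alpha\hbar$ with $k_\alpha\in\mathbb Z_{\ge 0}$ for all integral roots. We call $\Pi$ *tame* in the following two cases, and define an $\mathcal O_\Pi$-module $N_\Pi$ of difference operators.

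* $\Pi$ is a *mirror* $\alpha(x)=n\hbar$, with $\alpha$ integral and $n\in\mathbb Z$. Put $\epsilon=\alpha(x)-n\hbar$, $d(\nu)=n+\alpha(\nu)$ and $\nu^*=\nu-d(\nu)\alpha^\vee$. Then $N_\Pi$ is spanned by all $T_\nu$, together with $\epsilon^{-1}(T_\nu-T_{\nu^*})$ for $0<|d(\nu)|\le k_\alpha$.
* No non-integral root is constant on $\Pi$, and no integral root is a constant in $\hbar\mathbb Z+\Gamma$ on $\Pi$. Then $N_\Pi$ is spanned by the $T_\nu$.

We have $T_\mu N_{\Pi+\hbar\mu}=N_\Pi$. Every prime divisor of $X$, except the fibres of non-integral roots, is the image of a tame hypersurface.

**Lemma 2.2.** *After conjugation by a function, we may assume that $m_\alpha=k_\alpha\hbar$ with $k_\alpha\in\mathbb Z_{\ge0}$ for all integral roots, and that $N_\Pi H_i\subset N_\Pi$ for all tame $\Pi$. The other properties of the $H_i$ stated above are preserved.*

*Proof.* By Lemma 2.1 we may take $m_\alpha=k_\alpha\hbar$ for integral roots, with $k_\alpha\in\mathbb Z\setminus\{0\}$. The inclusion is clear when $\Pi$ is not a mirror. By translation it remains to consider $\Pi=\{\alpha=0\}$. Write $k=k_\alpha$, $s=s_\alpha$ and $\epsilon=\alpha(x)$.

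Identify $g=T_\nu w$ with the image under $g$ of the fundamental alcove. Call $g$ *inner* if this alcove lies between the walls $\alpha=\pm|k|\hbar$, and *outer* otherwise. Let $\hat N_0$ be the $\mathcal O_\Pi$-span of all $g$. Define $\hat N$ to be the $\mathcal O_\Pi$-span of

* all $g$, and $\epsilon^{-1}(g-sg)$ for inner $g$, if $k>0$;
* the outer $g$, and $\epsilon g$ and $g-sg$ for inner $g$, if $k<0$.

Let $S=\sigma_{m_i}(a_i)s_i-\sigma_t(a_i)$ be a factor of (2-2), and put $z=ga_i$. Then $gS=\sigma_{m_i}(z)gs_i-\sigma_t(z)g$. If $z\neq\pm\alpha$, both coefficients are regular along $\Pi$, and
$$(g-sg)S\equiv\sigma_{m_i}(z)(gs_i-sgs_i)-\sigma_t(z)(g-sg)\pmod{\epsilon\hat N_0}.$$
If $z=\pm\alpha$, then $g$ is inner and $gs_i=sg$. The function $\sigma_{m_i}(z)+\sigma_t(-z)$ is regular at $0$, so for some constant $c$
$$gS\equiv\mp\epsilon^{-1}(g-sg)\pmod{\hat N_0},\qquad (g-sg)S\equiv c\,(g-sg)\pmod{\epsilon\hat N_0}.$$
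Finally, $z|_\Pi=|k|\hbar$ when $g$ is inner and $gs_i$ is outer, and $z|_\Pi=-|k|\hbar$ in the opposite situation. Thus $\sigma_{m_i}(z)$ vanishes on $\Pi$ in the first situation if $k>0$, and in the second if $k<0$.

These facts give $\hat NS\subset\hat N$. Also $\hat N\varpi=\hat N$, so $\hat NY_i\subset\hat N$. Since $\operatorname{pr}(Y_i)$ is $W$-invariant, $\operatorname{pr}(DY_i)=\operatorname{pr}(D)\operatorname{pr}(Y_i)$ for every $D$. Hence right multiplication by $H_i$ preserves $\operatorname{pr}(\hat N)$.

Now replace $H_i$ by $\Theta H_i\Theta^{-1}$, where
$$\Theta=\prod_{\beta>0,\ k_\beta<0}\ \prod_{|j|<|k_\beta|}\theta(\beta(x)+j\hbar).$$
This replaces each negative $k_\beta$ by $-1-k_\beta$ in (1-1) and (1-2). The new operators preserve $\operatorname{pr}(\hat N)\Theta^{-1}$.

We have $s\Theta=\operatorname{sign}(k)\Theta$. The function $\Theta(x+\hbar\nu)$ has a simple zero on $\Pi$ if $k<0$ and $|\alpha(\nu)|<|k|$, and is a unit otherwise. If $k>0$ or $|\alpha(\nu)|<|k|$, the ratio $\Theta(x+\hbar\nu)/\Theta(x+\hbar s\nu)$ therefore equals $1$ on $\Pi$. It follows that $\operatorname{pr}(\hat N)\Theta^{-1}=N_\Pi$ for the new couplings. ∎

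We use this normalization from now on. In the definition of $\delta$, the product is taken over the integral roots.

**A basis.** Let $w_\nu$ be the shortest element of $W$ with $\nu=w_\nu\nu_+$. Order $P$ by increasing $|\nu|$, then by decreasing length of $w_\nu$, and break ties arbitrarily. Denote this order by $\prec$. Its initial segments are finite.

**Lemma 2.3.** *The map $(w,\lambda)\mapsto\nu=\nu_w+w\lambda$ is a bijection $W\times P_+\to P$, and*
$$T_{\nu_w}H^\lambda=A_{w\lambda}(x+\hbar\nu_w)T_\nu+\text{terms }T_{\nu'}\text{ with }\nu'\prec\nu .$$
*Hence the elements $e_w=A_{\nu_w}T_{\nu_w}$ form a basis of $\mathfrak D$ over $K\otimes\mathcal A$, where $K$ acts on the left and $\mathcal A$ on the right.*

*Proof.* For dominant $\lambda'$, the equality $w=w_{w\lambda'}$ holds exactly when $\alpha_i(\lambda')\ge1$ for all $i$ with $w\alpha_i<0$. This gives the bijection, with $w=w_\nu$.

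The operator $H^\lambda$ equals $\sum_{\kappa\in W\lambda}A_\kappa T_\kappa$ plus terms with $\kappa_+<\lambda$. For every $\kappa$ that occurs, $|\nu_w+\kappa|\le|\nu|$. Equality requires $\kappa\in W\lambda$ to lie in a common closed chamber with $\nu_w$. In that case $u=w_{\nu_w+\kappa}$ satisfies $u(\nu_w)_+=\nu_w$ and $u\lambda=\kappa$. As $w$ is the shortest element sending $(\nu_w)_+$ to $\nu_w$, either $u=w$ or $u$ is longer than $w$. ∎

## 3. Formal expansions and the centralizer.

Choose an injective linear function $\ell:P\to\mathbb R$ that is positive on positive coroots. We consider formal sums $\sum c_\nu T_\nu$ and $\sum f_\kappa h^\kappa$ with finitely many terms above any level of $\ell$. The term of highest level is the *top term*, and its level is the *degree*. A series of negative degree is *small*. Let $\mathbb F$ be the field of series $\sum f_\kappa h^\kappa$ with constant coefficients.

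The top term of $H_i$ is $B_i=A_{\omega_i}T_{\omega_i}$. So $H_i$ is formally invertible, and $H^\kappa$ has top term $B^\kappa=\prod B_i^{\alpha_i(\kappa)}$. By successive subtraction of top terms, each difference operator $D$ with meromorphic coefficients has a unique expansion $\sum f_\kappa H^\kappa$. Every $\kappa$ in it is $\le$ some shift occurring in $D$. If $D\in\mathfrak D$, then $f_\kappa\in K$.

Put $\iota(D)=\sum f_\kappa h^\kappa$. Then
$$\iota(fDH^\lambda)=f\,\iota(D)h^\lambda,\qquad \iota(fT_\mu D)=\iota(D)'\,\iota(fT_\mu),\tag{3-1}$$
where the prime denotes the shift $x\mapsto x+\hbar\mu$ of the coefficients.

**Proposition 3.1.** *The map $\iota$ is an embedding of rings $Z\to\mathbb F$, and $Z^W=\mathcal A$. The ring $Z$ is finite over $\mathcal A$, and its rank is the order of the image of $W$ in $\operatorname{Aut}Z$.*

*Proof.* If $\sum f_\kappa H^\kappa$ commutes with the $H_i$, then its top coefficient commutes with the $B_i$ and so is constant. Subtracting this term and repeating shows that all $f_\kappa$ are constant.

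The top exponent $\kappa$ of a $W$-invariant element of $Z$ is dominant, so we can subtract a multiple of $H^\kappa\in\mathcal A$. There are finitely many dominant coweights below any level, so $Z^W=\mathcal A$. The rest is the Galois theory of a finite group acting on a domain. ∎

**Proposition 3.2.** *The subgroup $W_m$ acts trivially on $Z$.*

*Proof.* It suffices to treat $s=s_j$ for a non-integral simple root $\alpha=\alpha_j$. Suppose that $0\ne z\in Z$ and $szs=-z$.

*Reduction to rank one.* Grade $\mathfrak D$ by a real linear function which is positive on $\alpha_i^\vee$ for $i\ne j$, and whose kernel in $P\otimes\mathbb Q$ is $\mathbb Q\alpha^\vee$. By (2-1), the highest component of $H_i$ is $B_i$ for $i\neq j$, and that of $H_j$ is $L=B_j+A_{s\omega_j}T_{s\omega_j}$. The highest component $z_0$ of $z$ commutes with these operators. It is $s$-anti-invariant and is supported on a line parallel to $\alpha^\vee$.

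The centralizer of the $B_i$, $i\ne j$, is $\bigoplus_\kappa\mathbb C(E)B^\kappa$, where $\mathbb C(E)$ consists of the elliptic functions of $y=\alpha(x)$. In this algebra the $B_i$, $i\neq j$, are central and fixed by $s$. Setting them equal to $1$ gives the algebra $\mathbb C(E)[B^{\pm1}]$, in which $Bf(y)=f(y+\hbar)B$. The image of $z_0$ is nonzero, and the image of $L$ is
$$\bar L=B+b(y)B^{-1},\qquad b(y)=\frac{\theta(y+m_\alpha)\theta(y-\hbar-m_\alpha)}{\theta(y)\theta(y-\hbar)}.$$
Since $\bar L$ is $s$-invariant, we get a contradiction once we show that the centralizer of $\bar L$ is $\mathbb C[\bar L]$.

*The rank one case.* The top coefficient of an operator commuting with $\bar L$ is constant. So if the centralizer is larger than $\mathbb C[\bar L]$, it contains an operator $N=B^{-d}+\text{lower powers}$, with $d>0$.

On the orbit $-m_\alpha+\hbar\mathbb Z$ the function $b$ has no poles, and has a finite nonzero number of zeros. Let $y_0$ be the last zero, and put $b_t=b(y_0+t\hbar)$. Thus $b_0=0$ and $b_t\ne0$ for $t>0$. On the space $V$ of finitely supported functions on the orbit, with basis of delta functions $v_t$, we have
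$$\bar Lv_t=v_{t-1}+b_{t+1}v_{t+1}.$$
In particular $\bar L$ has no eigenvector in $V$.

The coefficients of $N$ have no poles on the orbit. Otherwise their polar parts of the highest order would define a nonzero operator of finite rank on $V$ commuting with $\bar L$. Its image would contain an eigenvector.

The span $V_-$ of the $v_t$ with $t<0$ equals $\mathbb C[\bar L]v_{-1}$. For $t\ll0$ we have $Nv_t\in V_-$. So $f(\bar L)Nv_{-1}\in V_-$ for some polynomial $f\neq 0$. But $Nv_{-1}\notin V_-$, because it contains $v_{d-1}$, and $\bar L$ raises the largest index of any vector outside $V_-$. This is a contradiction. ∎

## 4. Existence of difference operators.

We call a series $\sum f_\kappa h^\kappa$ *regular* along a hypersurface if all of its coefficients are. If the top coefficient of a regular series is a unit, then its inverse is regular.

**Lemma 4.1.** *Let $\Pi$ be tame, $\delta|_\Pi\not\equiv0$, and $D\in N_\Pi$. Then $\iota(D)$ is regular along $\Pi$.*

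*Proof.* Fix a level of $\ell$. Only finitely many exponents $\kappa$ above this level can occur in expanding $D$. Choose $\lambda\in P_+$ so that all the $\kappa+\lambda$ are dominant. If $\Pi$ is a mirror of a root $\alpha>0$, require also that $d(\kappa+\lambda)>k_\alpha$.

Then the coefficient of $T_{\kappa+\lambda}$ in any element of $N_\Pi$ is regular. The top coefficient $A_{\kappa+\lambda}$ of $H^{\kappa+\lambda}$ is a unit along $\Pi$, because its factors belonging to integral roots multiply to $\delta(x)/\delta(x+\hbar(\kappa+\lambda))$. By Lemma 2.2, both $DH^\lambda$ and $H^{\kappa+\lambda}$ lie in $N_\Pi$. So the successive subtractions in the expansion of $DH^\lambda$ stay inside $N_\Pi$ and produce regular coefficients. Now apply (3-1). ∎

The next lemma handles non-integral roots. Fix $\mu\in P$, and write $f^{(n)}(x)=f(x+n\hbar\mu)$, so that $f'=f^{(1)}$. For a set $J$ of indices, let $1_J$ be the corresponding diagonal projector.

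**Lemma 4.2.** *Let $Y\subset X$ be a prime divisor invariant under $\hbar\mu$. Let $\Psi$ and $\Lambda$ be square matrices of series over $K$ such that $\Psi-1$ is small, and $\Lambda$ is diagonal with top coefficients that are units along $Y$. Suppose that $G=\Psi'\Lambda\Psi^{-1}$ and $G^{-1}$ are regular along $Y$. Let $J$ be the set of indices for which the entry of $\Lambda$ has degree at least a given number. Then $\Psi1_J\Psi^{-1}$ is regular along $Y$.*

*Proof.* The matrix
$$G_n=G^{(-1)}\cdots G^{(-n)}=\Psi\,\Lambda^{(-1)}\cdots\Lambda^{(-n)}(\Psi^{(-n)})^{-1}$$
is regular. In the diagonal factor, the gap in degrees between $J$ and its complement tends to infinity with $n$.

Let $v$ be the wedge product of the columns of $\Psi$ indexed by $J$. By the Cauchy–Binet formula, the corresponding wedge product for $G_n$ is $c_n(v+v_n)$. Here the top coefficient of $c_n$ is a unit, and the degree of $v_n$ tends to $-\infty$. Divide this vector by its $J$-th coordinate and let $n\to\infty$. We find that the normalized Plücker coordinates of $v$ are regular. Thus the span of the $J$-columns of $\Psi$ is the graph of a small regular matrix $S$.

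The same argument for $G^{-1}$ and the opposite shift shows that the span of the other columns is the graph of a small regular matrix $\tilde S$. Therefore $\Psi1_J\Psi^{-1}$ is the conjugate of $1_J$ by $\left(\begin{smallmatrix}1&\tilde S\\S&1\end{smallmatrix}\right)$, which is regular and has a regular inverse. ∎

**Proof of Theorem 1.2.** By Section 3, it remains to show that the rank of $Z$ is at least $[W:W_m]$.

*Formal projectors.* Put $\iota_w(D)=w\,\iota(w^{-1}Dw)$, where the outer $w$ acts on the coefficients. These maps also satisfy (3-1). Consider the matrix $\Phi=(\iota_w(e_u))_{u,w\in W}$.

The exponents in row $u$ are $\le(\nu_u)_+$. This exponent occurs in column $w$ exactly when $w(\nu_u)_+=\nu_u$, and $u$ is the shortest such $w$. So its coefficients form an invertible triangular matrix $\Phi_0$ over $K$, and
$$\Phi=\Phi_1\Psi,\qquad \Phi_1=\operatorname{diag}(h^{(\nu_u)_+})\,\Phi_0,\qquad\Psi-1\text{ small}.$$

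For $\mu\in P$ define $G\in GL_{|W|}(K\otimes\mathcal A)$ by $A_\mu T_\mu e_u=\sum_vG_{uv}e_v$. We identify $H^\lambda$ with $h^\lambda$. By (3-1), $G\Phi=\Phi'\Lambda$, where $\Lambda=\operatorname{diag}(\iota_w(A_\mu T_\mu))$. The $w$-th entry of $\Lambda$ has degree $\ell(w^{-1}\mu)$.

For a coset $C$ of $W_m$ put $\Xi=\Phi1_C\Phi^{-1}$. Then, for every $\mu$,
$$\Xi'G=G\,\Xi.\tag{4-1}$$

*Bounded poles.* We claim that $\Xi$ is regular along all but finitely many prime divisors $Y\subset X$.

Consider first the divisors that are not fibres of non-integral roots. For all but finitely many of them, $\Phi$ is regular by Lemma 4.1 and $\Phi_0^{\pm1}$ is regular. Then $\Phi^{-1}$ and $\Xi$ are regular too.

Next consider the fibres of a non-integral root $\alpha$. Choose $\mu$ with stabilizer $\{1,s_\alpha\}$ in $W$. Every fibre of $\alpha$ is invariant under $\hbar\mu$. For all but finitely many fibres, Lemma 4.2 applies to the matrix $(\Phi_1')^{-1}G\Phi_1=\Psi'\Lambda\Psi^{-1}$, and $\Phi_1^{\pm1}$ is regular. The level sets of $w\mapsto\ell(w^{-1}\mu)$ are the pairs $\{w,s_\alpha w\}$, and $C$ is a union of such pairs. So $1_C$ is a linear combination of the projectors $1_J$ of that lemma. This proves the claim.

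If $Y$ is one of the remaining divisors, choose $\mu$ such that $Y+\hbar\mu$ is not one of them. Then $\Xi=G^{-1}\Xi'G$ bounds the order of the pole along $Y$ for all coefficients of $\Xi$ simultaneously. Hence the entries of all the matrices $\Xi$ lie in $V\otimes\mathbb F$, for a finite-dimensional subspace $V\subset K$.

*Descent.* Regard (4-1), for $\mu=\omega_1,\dots,\omega_r$, as equations for an unknown matrix with entries in $V\otimes\mathcal A$. This is a finite homogeneous linear system over $\mathcal A$. It has $[W:W_m]$ independent solutions over the field $\mathbb F\supset\mathcal A$, and therefore as many over $\mathcal A$.

Each solution over $\mathcal A$ defines a $K\otimes\mathcal A$-linear map $\mathfrak D\to\mathfrak D$ commuting with left multiplication by the $B_i^{\pm1}$. Together with $K$, these generate $\mathfrak D$. So the map is right multiplication by an element of $Z$. ∎

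## 5. Bloch functions and their properties.

From now on $m_\alpha=k_\alpha\hbar$ with $k_\alpha\in\mathbb Z_{\ge0}$ for all roots. The function $\delta(x)/\delta(x+\hbar\nu)$ satisfies (1-2), so
$$\mathfrak M:=\delta^{-1}\mathfrak D=\bigoplus_\nu KT_\nu\delta^{-1}.$$
The field $K$ and the $T_\nu$ act on $\mathfrak M$ on the left, and $Z$ acts on the right.

Put $n_0=\max k_\alpha+\max|\alpha(\nu_w)|$. Call a point $x$ *far* if $\alpha(x)\notin n\hbar+\Gamma$ for all roots $\alpha$ and all integers $|n|\le n_0$.

**Proposition 5.1.** *Let $\Pi$ be tame, and suppose that $\Pi+\hbar\mu$ contains a far point. Then the $T_{\mu+\nu_w}$, $w\in W$, form a basis of $N_\Pi$ over $\mathcal O_\Pi\otimes\mathcal A$. So do the $T_{\mu+\nu_w}\delta^{-1}$.*

*Proof.* By translation we may take $\mu=0$. The two families differ by units. The operators $T_{\nu_w}H^\lambda$ lie in $N_\Pi$ by Lemma 2.2. By Lemma 2.3 and induction on $\prec$, it suffices to show the following: if $\nu=\nu_w+w\lambda$ is the $\prec$-highest exponent of $D\in N_\Pi$, then its coefficient lies in $A_{w\lambda}(x+\hbar\nu_w)\mathcal O_\Pi$.

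This is clear if $\Pi$ is not a mirror. Otherwise write $\Pi=\{\alpha=n\hbar\}$, choosing the sign of $\alpha$ so that $n>n_0$, and put $k=k_\alpha$. We have
$$|\nu^*|^2-|\nu|^2=n\,d(\nu)|\alpha^\vee|^2 .$$
So if $d(\nu)>0$, then $T_{\nu^*}$ does not occur in $D$, and the coefficient of $T_\nu$ is regular. Thus this coefficient has at most a simple pole if $-k\le d(\nu)<0$, and is regular otherwise.

On the other hand, $d(\nu_w)>k$. If $\alpha(w\lambda)\ge0$, then $d(\nu)>k$ and $A_{w\lambda}(x+\hbar\nu_w)$ is a unit. If $\alpha(w\lambda)<0$, it is a unit times
$$\prod_{d(\nu)<j\le d(\nu_w)}\frac{\theta(\epsilon+(j+k)\hbar)}{\theta(\epsilon+j\hbar)}.$$
This product has a simple pole if $-k\le d(\nu)<0$, and is a unit otherwise. ∎

**The vector bundle.** The open sets $U_\mu=\{x\in X: x+\hbar\mu\text{ is far}\}$ cover $X$. By Proposition 5.1, the transition matrix between the bases $T_{\mu+\nu_w}\delta^{-1}$ and $T_{\mu'+\nu_w}\delta^{-1}$ of $\mathfrak M$ has no poles in $U_\mu\cap U_{\mu'}$. So these bases define a vector bundle $\mathcal M$ of rank $|W|$ on $X\times\mathbb C^r$, where $\mathbb C^r=\operatorname{Spec}\mathcal A$. An element of $\mathfrak M$ is a section along the image of a tame $\Pi$ exactly when it lies in $N_\Pi$.

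Left multiplication by the $T_\nu$ makes $\mathcal M$ equivariant for the action of $P$ on $X$. Each $z\in Z$ gives an equivariant endomorphism of $\mathfrak M$. Its polar locus in $X$ is closed and invariant, hence empty. Conversely, an equivariant endomorphism of $\mathcal M$ is right multiplication by an element of $Z$. Thus
$$Z=\operatorname{End}_P(\mathcal M).\tag{5-1}$$
For $h\in\mathbb C^r$, let $\mathcal M_h$ be the restriction of $\mathcal M$ to $X\times\{h\}$.

**Lemma 5.2.** *A nonzero $P$-equivariant coherent sheaf $\mathcal N$ on $X$ is locally free. It has an equivariant surjection onto a line bundle $\mathcal L$ whose sections are functions on $\mathfrak h$ with given constant multipliers, with $P$ acting by the $T_\nu$.*

*Proof.* The locus where $\mathcal N$ is not locally free is closed, proper and invariant, so it is empty. The translations that preserve the isomorphism class of $\mathcal N$ form a constructible, hence closed, subgroup of $X$. It contains $\hbar P$, so $\mathcal N$ is homogeneous.

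By the theorem of Miyanishi and Mukai [Mu], a homogeneous vector bundle on an abelian variety is a successive extension of line bundles from $\operatorname{Pic}^0$. Hence $\operatorname{Hom}(\mathcal N,\mathcal L)\ne0$ for some line bundle $\mathcal L$ with constant multipliers. The abelian group $P$ has an eigenvector in this finite-dimensional space. Multiplying it by a suitable exponential, which changes the multipliers of $\mathcal L$, makes it equivariant. It is surjective because its zero locus is invariant. ∎

A *Bloch eigenfunction* with eigenvalue $h$ is a meromorphic function $\psi\neq0$ such that $H_i\psi=h_i\psi$ for all $i$, and $\psi/\delta$ has constant multipliers under $P+\tau P$. An equivariant surjection $\mathcal M_h\to\mathcal L$ has the form $D\mapsto D\psi$ for a Bloch eigenfunction $\psi$. Here $\psi/\delta$ is the image of $\delta^{-1}$.

**Lemma 5.3.** *A Bloch eigenfunction $\psi$ is entire, and $\psi(wx_0)=\psi(x_0)$ for all $w\in W$.*

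*Proof.* Let $\Pi$ be tame and $x\in\Pi$. By density, there is a $\mu$ such that $x+\hbar\mu$ is far and $\psi$ is regular at all the points $x+\hbar(\mu+\nu_w)$. By Proposition 5.1, $D\psi$ is regular along $\Pi$ for every $D\in N_\Pi$. Taking $D=1$ shows that $\psi$ is entire.

Taking $D=\epsilon^{-1}(1-T_{-n\alpha^\vee})$ shows that $\psi(x)=\psi(s_\alpha x)$ when $\alpha(x)=n\hbar$ and $|n|\le k_\alpha$. Since $(w\alpha_i)(wx_0)=-k_{\alpha_i}\hbar$, we get $\psi(wx_0)=\psi(ws_ix_0)$ for all $w$ and $i$. ∎

**Growth.** Let $\delta_0=\prod_{\alpha>0}\theta(\alpha(x))^{k_\alpha}$. It is $W$-invariant up to sign, and $\delta/\delta_0$ has constant multipliers. So $W$ acts on the Bloch eigenfunctions with a given eigenvalue.

Write $\psi=e^{\zeta(x)}\phi$, where $\zeta\in\mathfrak h^*$ is the unique linear function for which the multipliers of $\phi/\delta_0$ have modulus one. Define the real linear function $u=u_\psi$ on $P$ by $u(\nu)=\operatorname{Re}\zeta(\hbar\nu)$. It depends on $\psi$ equivariantly.

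Normalize $\phi$ so that the maximum of $|\phi|$ on a fixed closed fundamental parallelepiped is $1$. By Montel's theorem, the entire functions with such multipliers and normalization form a compact set that does not contain $0$.

For $y\in\mathbb T=\operatorname{Hom}(P,\mathbb C^*)$ define $h(y)\in\mathbb C^r$ by $h_i(y)=\sum_{\nu\in W\omega_i}y^\nu$. The map $y\mapsto h(y)$ is the quotient of $\mathbb T$ by $W$.

**Lemma 5.4.** *Let $\psi$ be a Bloch eigenfunction with eigenvalue $h(y)$, and suppose that $u=u_\psi$ and $v=\log|y|$ are dominant. Then $u-v$ is bounded independently of $\psi$ and $y$.*

*Proof.* If $H_i=\sum a_\nu T_\nu$, then
$$h_i\,\phi(x)=\sum_\nu a_\nu(x)e^{\zeta(\hbar\nu)}\phi(x+\hbar\nu).\tag{5-2}$$
Fix a closed ball on which the coefficients of all the $H_i$ are holomorphic and the $A_{\omega_i}$ do not vanish. By compactness, the maxima on this ball of $|\phi(x)|$ and of the $|\phi(x+\hbar\nu)|$ lie between two positive constants. So by (2-1) there is a constant $C$ such that
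$$|h_i|\le Ce^{u(\omega_i)},\qquad\text{and}\qquad |h_i|\ge C^{-1}e^{u(\omega_i)}\ \text{ if }\ u(\alpha_i^\vee)\ge C.\tag{5-3}$$
The same inequalities hold for $v$, by the definition of $h(y)$.

Let $J=\{i:u(\alpha_i^\vee)<C\}$. Then $u-v$ is bounded above on $\alpha_i^\vee$ for $i\in J$, and on $\omega_i$ for $i\notin J$. Every $\omega_j$ is a nonnegative combination of these vectors. Indeed, for $j\in J$ it is the sum of a fundamental coweight of the subsystem spanned by $J$ and a nonnegative combination of the $\omega_i$, $i\notin J$. So $u-v$ is bounded above on all $\omega_j$. By symmetry, so is $v-u$. ∎

## 6. The ring $Z$ at integral couplings.

Call $h\in\mathbb C^r$ *bad* if some Bloch eigenfunction with eigenvalue $h$ vanishes at $x_0$.

**Proposition 6.1.** *No dense Zariski open subset of an irreducible hypersurface in $\mathbb C^r$ consists of bad points.*

*Proof.* Suppose that $V\subset\{\Delta=0\}$ is such a subset. We pass to a limit along $V$ and reduce the problem to rank one.

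The Laurent polynomial $\tilde\Delta(y)=\Delta(h(y))$ is nonconstant and $W$-invariant, so it is not a monomial. Choose an edge of its Newton polytope. Its normal cone has dimension $r-1$, so the relative interior of this cone contains a point $v_0$ lying on at most one root hyperplane. By symmetry we may take $v_0$ dominant. Then there is a $j$ with $v_0(\alpha_i^\vee)>0$ for all $i\ne j$.

After division by a suitable exponential in $n$, the functions $\tilde\Delta(e^{nv_0}y)$ converge to the part of $\tilde\Delta$ supported on the edge. This limit has zeros in $\mathbb T$. By Hurwitz's theorem, $\tilde\Delta$ has zeros $y_n$ with $\log|y_n|=nv_0+O(1)$. After a small perturbation, $h(y_n)\in V$.

Choose Bloch eigenfunctions $\psi_n=e^{\zeta_n}\phi_n$ with eigenvalues $h(y_n)$ and $\psi_n(x_0)=0$. By Lemma 5.3 we may apply $W$, and so assume that the $u_n=u_{\psi_n}$ are dominant. By Lemma 5.4, $u_n(\alpha_i^\vee)\to\infty$ for $i\ne j$.

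Write $\alpha=\alpha_j$, $k=k_\alpha$, $\omega=\omega_j$ and $s=s_j$. By (5-3), after passing to a subsequence,
$$\phi_n\to\phi\ne0,\qquad e^{-\zeta_n(\hbar\alpha^\vee)}\to\beta,\qquad h_i(y_n)e^{-\zeta_n(\hbar\omega_i)}\to c_i .$$
Let $\delta_1$ be the product of the factors of $\delta$ belonging to roots other than $\alpha$, and put $g=\phi/\delta_1$. Since $\delta(x_0)\ne0$, we have $g(x_0)=0$.

The positive roots other than $\alpha$ are nonnegative on $s\omega$ and on all $\omega_i$. So by (2-1), the limits of the equations (5-2) are
$$g(x+\hbar\omega_i)=c_i\,g(x)\qquad(i\ne j),\tag{6-1}$$
$$\theta(\alpha(x)-k\hbar)\,g(x+\hbar\omega)+\beta\,\theta(\alpha(x)+k\hbar)\,g(x+\hbar s\omega)=c_j\,\theta(\alpha(x))\,g(x).\tag{6-2}$$

By (6-1), the divisor of $g$ on $X$ is invariant under a dense subgroup of $\ker\alpha$. So it consists of fibres of $\alpha$. No such fibre is a zero of $\delta_1$, so $g$ is entire. Along the direction $\omega$ it is a theta function of order $k$. Hence it vanishes on at most $k$ fibres.

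But $g$ vanishes on the fibre $\alpha=-k\hbar$, which contains $x_0$. Put $\alpha(x)=-k\hbar,\dots,-\hbar$ successively in (6-2). The first coefficient is nonzero at each step, and the second vanishes at the first step. We find that $g$ vanishes on the $k+1$ distinct fibres $\alpha=-k\hbar,\dots,0$. This is a contradiction. ∎

**Proof of Theorem 1.3.** Let $\mathcal F$ be the restriction of $\mathcal M$ to $\{x_0\}\times\mathbb C^r$. It is a $Z$-module. If $|\alpha(\mu)|$ is large for all roots, then $x_0\in U_\mu$, and the values of the $T_{\mu+\nu_w}\delta^{-1}$ form an $\mathcal A$-basis of $\mathcal F$. Since $\delta(x_0)\ne0$, the operator $\delta^{-1}$ is a section of $\mathcal M$ near $x_0$. Let $e\in\mathcal F$ be its value. We show that
$$Z\to\mathcal F,\qquad z\mapsto ez,\tag{6-3}$$
is an isomorphism.

*Injectivity.* Every irreducible hypersurface through $x_0$ is tame. By Lemma 4.1, all $f_{\nu\kappa}$ are regular at $x_0$. So $D\mapsto\iota(D)|_{x=x_0}$, applied to sections near $x_0$, induces an $\mathcal A$-linear map $\mathcal F\to\mathbb F$. It sends $ez$ to $\iota(z)/\delta(x_0)$. Hence (6-3) is injective.

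*Surjectivity.* By Theorem 1.2 both sides of (6-3) have rank $|W|$. So each $f\in\mathcal F$ satisfies $af=ez$ for some $z\in Z$ and $0\neq a\in\mathcal A$. Take $a$ of minimal degree, and suppose that it has an irreducible factor $\Delta$.

Then $z\notin\Delta Z$. By (5-1), the restriction $z_h\in\operatorname{End}\mathcal M_h$ is nonzero for $h$ in a dense open subset of $\{\Delta=0\}$. For such $h$, the image of $z_h$ is a nonzero equivariant subsheaf. It is a subbundle, because the quotient is locally free by Lemma 5.2. The same lemma gives an equivariant surjection of this image onto a line bundle $\mathcal L$.

The composite map $\mathcal M_h\to\mathcal L$ kills $e$, because $ez=af$ vanishes at $h$. So the corresponding Bloch eigenfunction vanishes at $x_0$, and $h$ is bad. This contradicts Proposition 6.1. Thus $a$ is constant, and (6-3) is onto.

*Parts 1 and 2.* Given $\nu$, choose $f\in K$ such that $f(x)/\delta(x+\hbar\nu)$ is regular at $x_0$, with value $1/\delta(x_0)$. Then $fT_\nu\delta^{-1}$ is a section of $\mathcal M$ near $x_0$, so its value there is $ez$ for some $z\in Z$. Applying the map $\mathcal F\to\mathbb F$ gives $\iota(z)=\iota(T_\nu)|_{x=x_0}$. This means that $z=D_\nu$, which proves part 1. Under (6-3), the $D_{\mu+\nu_w}$ go to nonzero constant multiples of the basis vectors of $\mathcal F$. This proves part 2.

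*Part 3.* The sheaf $\mathcal M\otimes_Z\chi$ on $X$ is coherent and equivariant. By (6-3), its fibre at $x_0$ is one-dimensional and is spanned by $e$. By Lemma 5.2 it is isomorphic to a line bundle $\mathcal L$ with constant multipliers. This gives a Bloch eigenfunction $\psi$ of $Z$ with $\psi(x_0)\ne0$, and $\psi$ is entire by Lemma 5.3.

The sections $fT_\nu\delta^{-1}$ and $\delta^{-1}D_\nu$ have the same value at $x_0$. Applying them to $\psi$ gives $\psi(x_0+\hbar\nu)=\chi(D_\nu)\psi(x_0)$.

For any nonzero meromorphic eigenfunction $\tilde\psi$ with the same $\chi$, the map $D\mapsto D\tilde\psi$ factors through the one-dimensional $K$-space $\mathfrak M\otimes_Z\chi$. Hence $T_\nu\tilde\psi/\tilde\psi=T_\nu\psi/\psi$ for all $\nu$, and $\tilde\psi/\psi$ is $\hbar P$-periodic. ∎

**Proof of Corollary 1.4.** Put $p=e^{2\pi\mathrm i\tau}$, and normalize $\theta$ so that it is holomorphic in $p$ and equals $\sin\pi z$ at $p=0$. The conjugation in Lemma 2.2 extends to $p=0$, so we may assume $k_\alpha\ge0$. The condition $\hbar\notin\mathbb Q+\mathbb Q\tau$ excludes only countably many $p$.

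The functions $f_{\nu\kappa}$ are meromorphic in $(x,p)$. Near $(x_0,0)$ their only possible poles are mirrors, and Lemma 4.1 excludes these. So every coefficient of $D_\nu$ is meromorphic in $(x,p)$, with no pole along $p=0$. Some finite subset of $P$ contains the support of $D_\nu$ for uncountably many small $p$, and hence for all small $p$. Thus $D_\nu$ converges as $p\to0$ to the operator given by the same formula at $p=0$.

At $p=0$, replace $X$ by the torus $\mathfrak h/P$, in which $\hbar P$ is again Zariski dense. The proofs of Lemmas 2.2, 2.3 and 4.1, Propositions 3.1 and 5.1, and formula (5-1) are unchanged. So if $z$ commutes with the limiting operators, then $\iota(z)$ has constant coefficients. Moreover, for $\mu$ as in Theorem 1.3,
$$z=\sum_{w,\lambda}g_{w\lambda}(x)\,T_{\mu+\nu_w}H^\lambda,$$
where the sum is finite and the $g_{w\lambda}$ are regular at $x_0$. Apply $\iota$ and set $x=x_0$. This gives
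$$z=\sum_{w,\lambda}g_{w\lambda}(x_0)\,D_{\mu+\nu_w}H^\lambda .$$
For $p\neq0$, the same expression defines an element of $Z$, and it tends to $z$. ∎

## Appendix. Example: $R=A_1$.

Let $k=1$. Write $\alpha(x)=\hbar y$, $[y]=\theta(\hbar y)/\theta(\hbar)$ and $Tf(y)=f(y+1)$. Then $x_0$ is the point $y=-1$, and
$$H=\frac{[y-1]}{[y]}\,T+\frac{[y+1]}{[y]}\,T^{-1}.$$
Comparing eigenvalues with [FV, Proposition 5.3] identifies $D_n$ with the operator $M_{n-1}/[2]$ of that paper:
$$D_n=\frac{[n][y+1]\,T^{n-2}-[n-2][y-1]\,T^n}{[2][y+n-1]}.$$
Thus $D_0=1$ and $D_1=H/[2]$. The operator $D_3$ commutes with $H$. It is not invariant under $y\mapsto-y$, so it is not a polynomial in $H$.
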